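# The Patie–Savov theorem on exponential functionals of Lévy processes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patie and Savov solved the equation $M(z+1)=\frac{-z}{\Psi(-z)}M(z)$ for every Lévy exponent $\Psi$, found the exact rate of decay of the solution on vertical lines, and identified it with the Mellin transform of the exponential functional. We give short, self-contained proofs of all three statements. The main new observation is that $\log|M(\frac12+ib)/M(\frac12)|$ equals $-\int_0^b\big(\frac\pi2+\arg(-\Psi(is))\big)ds$ up to an absolute constant. The decay can therefore be read off from the Lévy–Khintchine formula. The identification needs one contour shift and one bounded martingale.

## 1. Introduction

### 1.1 Notation

Let $\Psi\not\equiv0$ be given on $i\mathbb R$ by
$$\Psi(z)=-q+\gamma z+\tfrac12\sigma^2z^2+\int\big(e^{zr}-1-zr\mathbf 1_{|r|<1}\big)\Pi(dr),$$
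where $q\ge0$ and $\Pi$ is a Lévy measure on $\mathbb R\setminus\{0\}$ of total mass $\lambda\le\infty$. Let $\xi$ be the unkilled Lévy process with exponent $\Psi+q$. Let $\mathbf e_q$ be an independent exponential time of rate $q$, with $\mathbf e_0=\infty$. The exponential functional is
$$I_\Psi=\int_0^{\mathbf e_q}e^{-\xi_t}\,dt .$$

A *Bernstein function* is a function $\phi\not\equiv0$ of the form
$$\phi(z)=\phi(0)+dz+\int_0^\infty(1-e^{-zy})\mu(dy),$$
with $\phi(0),d\ge0$ and $\int(1\wedge y)\mu(dy)<\infty$. Write $\bar\mu(y)=\mu(y,\infty)$ and define three parameters:

- $\mathfrak a\in[-\infty,0]$ is the infimum of the $u\le0$ such that $\phi$ extends holomorphically to $\Re z>u$;
- $\mathfrak u$ is the largest zero of $\phi$ in $[\mathfrak a,0]$, or $-\infty$ if there is none;
- $\bar{\mathfrak a}=\max(\mathfrak a,\mathfrak u)$.

Put $A(b)=\int_0^b\arg\phi(1+is)\,ds$. For $0<\alpha<1$, write $\phi\in\mathcal B_\alpha$ if $d=0$ and $\bar\mu$ is regularly varying at $0$ with index $-\alpha$.

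The *Bernstein-gamma function* of $\phi$ is
$$W(z)=\lim_{n\to\infty}\frac{\phi(n)^z}{\phi(z)}\prod_{k=1}^n\frac{\phi(k)}{\phi(k+z)},\qquad \Re z>0. \tag{1}$$
This is the Weierstrass product of [PS] with its exponential factors collected. Convergence is proved in Lemma 1. For $\phi(z)=z$ we get $W=\Gamma$.

Besides Fourier inversion, Itô's formula, Lévy's continuity theorem and Potter's bounds, we use three classical facts.

- **(F1)** There are Bernstein functions $\phi_\pm$ with $\Psi(z)=-\phi_+(-z)\phi_-(z)$ on $i\mathbb R$. Moreover, $\phi_-(0)>0$ if and only if $q>0$ or $\xi_t\to\infty$ a.s. This is the Wiener–Hopf factorization [Be, Ch. VI].
- **(F2)** The reciprocal of a Bernstein function is the Laplace transform of a positive measure on $[0,\infty)$ [Be, Ch. III].
- **(F3)** The Laplace transform of a positive measure is singular at each finite endpoint of its real interval of convergence [Wi, Ch. II, Thm. 5b].

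A subscript $\pm$ marks the objects attached to $\phi_\pm$. Put $\mathfrak a_\Psi=\mathfrak a_+$ if $\bar{\mathfrak a}_+=0$, and $\mathfrak a_\Psi=0$ otherwise. Define
$$M(z)=M_\Psi(z)=\frac{\Gamma(z)}{W_+(z)}\,W_-(1-z).$$
We write $f\asymp g$ when $f/g$ lies between two positive constants that do not depend on $b$.

### 1.2 The theorem

The main result of Patie and Savov has three parts: Theorems 2.1, 2.3 and 2.4(1) of [PS].

**Theorem A (the solution).**

1. $M$ is meromorphic on $\mathfrak a_+<\Re z<1-\mathfrak a_-$ and holomorphic on $\mathfrak a_\Psi<\Re z<1-\bar{\mathfrak a}_-$. It extends continuously to $i\mathbb R\setminus\{0\}$. It extends continuously to $0$ if and only if $\phi_+(0)=0$ and $\phi_+'(0+)<\infty$.
2. $M(z+1)=\frac{-z}{\Psi(-z)}M(z)$ for all $z\in i\mathbb R\setminus\{0\}$ with $\Psi(-z)\neq0$.
3. Let $\bar{\mathfrak a}_+<0$. The poles of $M$ in $\mathfrak a_+<\Re z<1-\bar{\mathfrak a}_-$ are the integers $-n\in(\mathfrak a_+,0]$, except that those with $-n\le\mathfrak u_+$ are omitted when $\mathfrak u_+$ is an integer. They are simple, with residues $\phi_+(0)\prod_{k=1}^n\Psi(k)/n!$.
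4. Replacing $(\phi_+,\phi_-)$ by $(c\phi_+,\phi_-/c)$, $c>0$, replaces $M$ by $cM$.

**Theorem B (the decay).** Let $0<a<1-\bar{\mathfrak a}_-$.

1. We have $\lim_{|b|\to\infty}\log|M(a+ib)|/\log|b|=-N_\Psi$, where
$$N_\Psi=\begin{cases}\dfrac{v_-(0+)}{\phi_-(0)+\bar\mu_-(0)}+\dfrac{\phi_+(0)+\bar\mu_+(0)}{d_+}<\infty&\text{if } d_+>0,\ d_-=0,\ \lambda<\infty,\\[2mm] \infty&\text{otherwise.}\end{cases}$$
In the first case $\mu_-$ has a right-continuous density, denoted $v_-$. Also $N_\Psi=0$ if and only if $\phi_+(z)=d_+z$ and $\phi_-$ is constant, in which case $\lambda=0$.
2. We have $\limsup_{|b|\to\infty}\log|M(a+ib)|/|b|\le-\Theta$ for each of the following values:
   - $\Theta=\frac\pi2+\liminf_{b\to\infty}A_-(b)/b-\limsup_{b\to\infty}A_+(b)/b$;
   - $\Theta=\pi/2$, if $d_->0$ or $\phi_+/\phi_-$ is constant;
   - $\Theta=\pi\alpha/2$, if $\phi_-\in\mathcal B_\alpha$ or $\phi_+\in\mathcal B_{1-\alpha}$.

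**Theorem C (the Mellin transform).** If $\phi_-(0)>0$, then
$$\mathbb E\big[I_\Psi^{z-1}\big]=\phi_-(0)M(z),\qquad \mathfrak a_\Psi<\Re z<1-\bar{\mathfrak a}_- .$$

The condition at $0$ in A(1) and the sign of the index in $\mathcal B_\alpha$ are stated as they are used in the proofs of [PS]. The definition of $\mathcal B_\alpha$ there also requires quasi-monotonicity, which we do not need.

### 1.3 Previous proofs

The recurrence for the moments of $I_\Psi$ was developed by Carmona, Petit and Yor, and by Maulik and Zwart [MZ]. Theorem C was first proved under extra hypotheses, as a factorization in law, in [PPS] and [PS1]. The general theorems are from [PS].

Later, Barker and Savov [BS] gave a cleaner Stirling formula for $W$. Arista and Rivero [AR] gave a renewal-theoretic proof of the recurrence and refined the factorization to three factors. The survey [MS] describes the present state of the subject. I know of no proof of Theorem B or C in full generality that is simpler than the one in [PS].

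For Theorem B, [PS] estimate $\Gamma/W_+$ and $W_-$ separately. They use logarithms in the convolution algebra $L^1$, series for potential densities, an extension of Vigon's equation to killed processes, and the Phragmén–Lindelöf principle. They also decompose $\mu_-$ in order to reduce to a decay theorem from the memoir [PS2].

For Theorem C, they start from the moment recurrence under an exponential moment assumption. They prove uniqueness using lower bounds on $|M|$ and a theorem on periodic entire functions. They then remove the assumption by two successive approximations of the Wiener–Hopf factors.

### 1.4 What is new

The proofs below use none of those steps and no result from [PS] or [PS2].

Put $\psi(s)=-\Psi(is)$. Then $\Re\psi\ge0$, and the zeros of $\psi$ form a discrete set. Off this set define
$$\theta(s)=\tfrac\pi2+\arg\psi(s)\in[0,\pi],\qquad s>0 .$$
The key is the following estimate.

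**Proposition D.** For every $\Psi$ and every $b\ge0$,
$$\left|\,\log\frac{|M(\frac12+ib)|}{M(\frac12)}+\int_0^b\theta(s)\,ds\,\right|\le18 .$$

The Wiener–Hopf factors do not appear in $\theta$. The hard half of Theorem B then follows from $\theta\ge\sin\theta=\Re\psi/|\psi|$.

The proof also sharpens B(1). Call $\Psi$ *exceptional* if
$$\sigma=0,\qquad\lambda<\infty,\qquad\beta:=\gamma-\int_{|r|<1}r\,\Pi(dr)>0 .$$
This is exactly the case $N_\Psi<\infty$. We show that in this case, for $b\ge1$,
$$N_\Psi=\frac{q+\lambda}{\beta},\qquad |M(a+ib)|\asymp b^{-N_\Psi}L(b), \tag{2}$$
where
$$\log L(b)=\frac1\beta\int\min\Big(\log b,\ \log^+\frac1{|r|}\Big)\Pi(dr).$$
Slowly varying corrections of this kind are familiar for self-decomposable laws [SaY].

The proof of Theorem C is a direct Feynman–Kac verification. This method is classical for perpetual integrals; see [SY] for diffusions and [Pa] for one-sided jumps. Here it handles all $\Psi$ at once, with no moment assumption.

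We do not revisit the applications in [PS] to tails, finite horizons and intertwinings.

## 2. Bernstein-gamma functions and Theorem A

Let $\phi$ be a Bernstein function, and write $x=\Re z$. By (F3), its integral representation holds for $x>\mathfrak a$. Hence
$$|\phi(z)|\ge\Re\phi(z)\ge\phi(x)>0,\qquad|\phi'(z)|\le\phi'(x)\qquad(x>\bar{\mathfrak a}). \tag{3}$$
For $x>0$ we also have
$$\frac{\phi(z)}z=d+\int_0^\infty e^{-zy}\big(\phi(0)+\bar\mu(y)\big)dy,\qquad\text{so}\qquad\Big|\frac{\phi(z)}z\Big|\le\frac{\phi(x)}x . \tag{4}$$
By dominated convergence in the definition of $\phi$, we have $\phi(z)/z\to d$ as $|z|\to\infty$ with $x\ge0$.

Let $\ell=\log\phi$, with the principal branch. The inequalities $te^{-t}\le1-e^{-t}$ and $t^2e^{-t}\le2(1-e^{-t})$ give $|\phi'(z)|\le\phi(x)/x$ and $|\phi''(z)|\le2\phi(x)/x^2$. With (3), this yields
$$|\ell'(z)|\le1/x,\qquad|\ell''(z)|\le3/x^2\qquad(x>0). \tag{5}$$

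The next lemma is known (see [We], [PS], [BS]). We prove it so that nothing is imported.

**Lemma 1.** The limit (1) exists and equals $e^{w(z)}$, where $w$ is holomorphic on $\Re z>0$ and real on $(0,\infty)$. For $x=\Re z>0$:

1. $w(1)=0$, $\;w(z+1)-w(z)=\ell(z)$, and $|w''(z)|\le3x^{-2}+3x^{-1}$.
2. $|W(z)|\le W(x)$ and $|\Gamma(z)/W(z)|\le\Gamma(x)/W(x)$.
3. (Stirling's formula.) There is a function $E$ with $|E(z)|\le\frac14(x^{-2}+x^{-1})$ such that
$$w(z)=\int_1^z\ell(\zeta)\,d\zeta-\tfrac12\big(\ell(z)-\ell(1)\big)+E(z)-E(1).$$

*Proof.* Put $w_n(z)=z\ell(n)-\ell(z)+\sum_{k=1}^n(\ell(k)-\ell(k+z))$. By (5), the second derivatives $w_n''(z)=-\sum_{k=0}^n\ell''(z+k)$ converge locally uniformly and obey the stated bound. Again by (5),
$$w_n(1)=\ell(n)-\ell(n+1)\to0,$$
$$w_n(z+1)-w_n(z)=\ell(z)+\ell(n)-\ell(n+1+z)\to\ell(z).$$
Thus $w_n''$, $w_n(1)$ and $w_n(2)$ all converge. Hence $w_n$ converges locally uniformly, and part 1 holds.

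Part 2 follows by applying (3) and (4) to each factor of (1).

For part 3, the function $\int_0^1w(z+t)\,dt$ has derivative $\ell(z)$. By the trapezoid rule it equals $w(z)+\frac12\ell(z)-E(z)$, where $E(z)=\frac12\int_0^1t(1-t)w''(z+t)\,dt$. Subtract the value at $z=1$. ∎

The recurrence gives
$$\frac1{W(z)}=\frac{\phi(z)\phi(z+1)\cdots\phi(z+n)}{W(z+n+1)} . \tag{6}$$
So $1/W$ is holomorphic on $\Re z>\mathfrak a$, continuous on $\Re z\ge0$, and zero-free on $\Re z>\bar{\mathfrak a}$.

We also have, for each $a>\bar{\mathfrak a}$ and all $b\ge0$,
$$|W(a\pm ib)|\asymp|\phi(1+ib)|^{a-3/2}e^{-A(b)} . \tag{7}$$
Indeed, let $x$ range over a compact subset of $(\bar{\mathfrak a},\infty)$. By (3), $|\phi(x+ib)|$ and $|\phi(1+ib)|$ are bounded away from zero and have bounded difference, so they are uniformly comparable. For $a>0$, (7) is then Stirling's formula along the path $1\to1+ib\to a+ib$. For $a\le0$, use (6).

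**Proof of Theorem A.** By (6), $M$ is meromorphic on the stated strip. In $\mathfrak a_+<\Re z<1-\bar{\mathfrak a}_-$, its only possible poles are the simple poles of $\Gamma$. The residue at $-n$ is
$$\frac{(-1)^n}{n!}\prod_{k=0}^n\phi_+(-k)\prod_{k=1}^n\phi_-(k)=\frac{\phi_+(0)}{n!}\prod_{k=1}^n\Psi(k).$$
It vanishes exactly when $\phi_+$ has a zero in $\{0,-1,\dots,-n\}$. The only possible real zero is $\mathfrak u_+$, since $\phi_+$ is strictly increasing or a positive constant. This proves A(3).

If $\bar{\mathfrak a}_+=0>\mathfrak a_+$, then $\phi_+(0)=0$ and all the residues vanish. This gives the strip of holomorphy in A(1). Continuity on $i\mathbb R\setminus\{0\}$ follows from (6). As $z\to0$ we have $M(z)=(1+o(1))\phi_+(z)/z$, so (4) gives the criterion at $0$.

If $z\in i\mathbb R\setminus\{0\}$ and $\Psi(-z)\ne0$, then $\phi_+(z)$ and $\phi_-(-z)$ are nonzero, and
$$M(z+1)=\frac{z\Gamma(z)}{\phi_+(z)W_+(z)}\cdot\frac{W_-(1-z)}{\phi_-(-z)}=\frac{-z}{\Psi(-z)}M(z).$$
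Finally, by (1), replacing $\phi$ by $c\phi$ multiplies $W(z)$ by $c^{z-1}$. This gives A(4). ∎

## 3. Proof of Proposition D

The idea is that of Raabe's formula for $\int_0^1\log\Gamma(z+t)\,dt$: the recurrence determines the mean of $\log M$ across a strip of width one.

On $0<\Re z<1$, put
$$m(z)=\log\Gamma(z)-w_+(z)+w_-(1-z),\qquad u(x,s)=\Re m(x+is)=\log|M(x+is)|.$$
The Cauchy–Riemann equation $\partial_s\Re m=-\partial_x\Im m$ gives, for $0<\varepsilon<\frac12$,
$$\int_\varepsilon^{1-\varepsilon}\big(u(x,b)-u(x,0)\big)dx=-\int_0^b\Im\big[m(1-\varepsilon+is)-m(\varepsilon+is)\big]ds. \tag{8}$$

*The left side.* Let $\tau(x)=\min(x,1-x)$. Lemma 1(1), applied to the three terms of $m$, gives $|m''(x+is)|\le18/\tau(x)^2$. The midpoint rule reads
$$\int_\varepsilon^{1-\varepsilon}u(x,s)\,dx-(1-2\varepsilon)u(\tfrac12,s)=\frac12\int_\varepsilon^{1-\varepsilon}(\tau(x)-\varepsilon)^2\,\partial_x^2u(x,s)\,dx .$$
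This error has modulus at most $9$. So the left side of (8) is within $18$ of $(1-2\varepsilon)\big(u(\frac12,b)-u(\frac12,0)\big)$.

*The right side.* By the recurrences, $m(z)$ is the sum of $\ell_+(z)-\log z-\ell_-(1-z)$ and a function holomorphic on $-1<\Re z<2$. Each of these three logarithms has imaginary part in $[-\frac\pi2,\frac\pi2]$. So the integrand is bounded on $[0,b]$, uniformly in $\varepsilon$.

If $s>0$ and $\psi(s)\ne0$, then as $\varepsilon\to0$ the integrand tends to
$$\Im\big[\log(is)-\ell_+(is)-\ell_-(-is)\big]=\tfrac\pi2+\arg\phi_+(-is)+\arg\phi_-(is).$$
The sum of the last two terms lies in $[-\pi,\pi]$. By (F1), it is congruent modulo $2\pi$ to $\arg\psi(s)\in[-\frac\pi2,\frac\pi2]$. Hence it equals $\arg\psi(s)$, and the limit is $\theta(s)$.

Now let $\varepsilon\to0$ in (8), using dominated convergence. ∎

## 4. Proof of Theorem B

Since $|M(\bar z)|=|M(z)|$, we take $b>0$.

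### 4.1 The integral of $\theta$

**Lemma 2.** If $\Psi$ is exceptional, then for $b\ge1$,
$$\int_0^b\theta=\frac{q+\lambda}\beta\log b-\log L(b)+O(1),$$
and $\log L(b)=o(\log b)$. Otherwise $\frac1{\log b}\int_0^b\theta\to\infty$.

*Proof.* Note that $\theta(s)$ is the argument of $i\psi(s)$, and that
$$\Im(i\psi(s))=\Re\psi(s)=q+\tfrac12\sigma^2s^2+\int(1-\cos sr)\Pi(dr).$$
If $\sigma=0$ and $\lambda<\infty$, then $i\psi(s)=\beta s+O(1)$, whatever the sign of $\beta$.

*The exceptional case.* Here $\theta(s)=\Re\psi(s)/(\beta s)+O(s^{-2})$. Since $\int_0^T(1-\cos t)\,dt/t=\log^+T+O(1)$, we have, uniformly in $r\ne0$ and $b\ge1$,
$$\int_1^b\frac{1-\cos sr}s\,ds=\log b-\min\Big(\log b,\log^+\frac1{|r|}\Big)+O(1).$$
Integrating against the finite measure $\Pi$ gives the formula. Dominated convergence gives $\log L(b)=o(\log b)$.

*All other cases.* By summing over dyadic intervals, it suffices to show that $\int_b^{2b}\theta\to\infty$. Put
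$$G(b)=q+\sigma^2b^2+\int(1\wedge b^2r^2)\Pi(dr).$$
The function $t\mapsto\int_1^2(1-\cos ut)\,du$ is continuous and positive for $t\neq0$. It is asymptotic to $7t^2/6$ at $0$ and tends to $1$ at infinity. So it is at least $c(1\wedge t^2)$ for some $c\in(0,1]$. Therefore $\int_b^{2b}\Re\psi\ge c\,bG(b)$. Since $\theta\ge\sin\theta=\Re\psi/|\psi|$,
$$\int_b^{2b}\theta\ \ge\ \frac{c\,bG(b)}{\sup_{0\le s\le2b}|\psi(s)|}. \tag{9}$$

Suppose first that $\sigma\ne0$ or $\lambda=\infty$, so that $G(b)\to\infty$. Fix $\varepsilon\in(0,1)$. For $b\ge1/\varepsilon$, $0\le s\le2b$ and $|r|<\varepsilon$,
$$|e^{isr}-1-isr|\le4\min(b^2r^2,b|r|)\le4\varepsilon b\,(1\wedge b^2r^2).$$
Also $q+\frac12\sigma^2s^2\le4\varepsilon b(q+\sigma^2b^2)$. The linear term and the jumps with $|r|\ge\varepsilon$ contribute at most $C_\varepsilon b$ to $|\psi(s)|$. Hence
$$|\psi(s)|\le4\varepsilon bG(b)+C_\varepsilon b .$$
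By (9), $\liminf\int_b^{2b}\theta\ge c/(4\varepsilon)$, and $\varepsilon$ is arbitrary.

It remains to treat $\sigma=0$, $\lambda<\infty$, $\beta\le0$. If $\beta<0$, then $\theta(s)\to\pi$. If $\beta=0$, then $\psi$ is bounded and $G(b)\ge G(1)>0$ for $b\ge1$, so the right side of (9) tends to infinity. ∎

Proposition D and Lemma 2 determine the decay on the line $\Re z=\frac12$. The next lemma translates the answer into the parameters used in [PS].

### 4.2 The exceptional case in terms of $\phi_\pm$

Put $c_\pm=\phi_\pm(0)+\bar\mu_\pm(0)$.

**Lemma 3.** $\Psi$ is exceptional if and only if $d_+>0$, $d_-=0$ and $\lambda<\infty$. In that case $c_\pm<\infty$, the measure $\mu_-$ has a right-continuous density $v_-$ of bounded variation, and
$$\frac{q+\lambda}\beta=\frac{v_-(0+)}{c_-}+\frac{c_+}{d_+}. \tag{10}$$

*Proof. Step 1.* Suppose that $\sigma=0$, $\lambda<\infty$ and $d_+>0$. Dividing (F1) by $z$ shows that $\phi_-(is)\to\beta/d_+$ as $s\to\infty$. In particular $d_-=0$, and so $c_->0$. The mean of $\Re\phi_-(is)$ over $[0,b]$ is
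$$\phi_-(0)+\int\Big(1-\frac{\sin by}{by}\Big)\mu_-(dy).$$
It tends to $c_-$, by dominated convergence if $c_-<\infty$ and by Fatou's lemma otherwise. Hence $c_-<\infty$ and $\beta=d_+c_->0$.

*Step 2.* Suppose that $d_+>0$, $d_-=0$ and $\lambda<\infty$. Dividing (F1) by $z^2$ gives $\sigma^2/2=d_+d_-=0$. So $\Psi$ is exceptional by Step 1.

Conversely, let $\Psi$ be exceptional. The function $\Psi_+(z)=-\phi_+(-z)$ is the exponent of a possibly killed subordinator with drift $d_+$ and Lévy measure $\mu_+$. Its Wiener–Hopf factors are $\phi_+$ and $1$, so $M_{\Psi_+}=\Gamma/W_+$. By Lemma 1(2),
$$|M_\Psi(\tfrac12+ib)|\le W_-(\tfrac12)\,|M_{\Psi_+}(\tfrac12+ib)|.$$
Apply Proposition D and Lemma 2 to both sides. The left side decays only polynomially, so $\Psi_+$ must be exceptional too. That is, $d_+>0$ and $c_+<\infty$. Step 1 then gives $d_-=0$, $c_-<\infty$ and $\beta=d_+c_-$.

*Step 3.* For $z\in i\mathbb R$, (F1) now reads
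$$q+\lambda-\beta z-\int e^{zr}\Pi(dr)=\Big(c_+-d_+z-\int e^{zy}\mu_+(dy)\Big)\Big(c_--\int e^{-zy}\mu_-(dy)\Big).$$
The terms $\beta z$ and $d_+c_-z$ cancel. As in Vigon's *équations amicales* [Vi], we invert the Fourier transform. Writing $\check\nu$ for the reflection of a measure $\nu$, we obtain an identity of distributions on $\mathbb R$:
$$d_+\mu_-'=(q+\lambda-c_+c_-)\delta_0-\check\Pi+c_-\check\mu_++c_+\mu_--\check\mu_+*\mu_- .$$
The right side is a finite signed measure. So $\mu_-$ has a right-continuous density $v_-$ of bounded variation, which vanishes on $(-\infty,0)$. In particular, only the first term on the right can have an atom at $0$. Comparing atoms gives $d_+v_-(0+)=q+\lambda-c_+c_-$. Divide by $\beta=d_+c_-$ to get (10). ∎

### 4.3 Proof of B(1) and (2)

Apply (7) to the three factors of $M$, on the lines $\Re z=a$ and $\Re z=\frac12$. Together with Proposition D, this gives
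$$|M(a+ib)|\asymp\rho(b)^{a-1/2}\exp\Big(-\int_0^b\theta\Big),\qquad \rho(b)=\frac{|1+ib|}{|\phi_+(1+ib)\,\phi_-(1+ib)|}.$$

By (3) and (4), we always have $\log\rho(b)=O(\log b)$. So if $\Psi$ is not exceptional, Lemma 2 gives B(1) with $N_\Psi=\infty$.

If $\Psi$ is exceptional, Lemma 3 shows that $d_+>0$ and that $\phi_-$ is bounded on $\Re z\ge0$. Hence $\rho\asymp1$. Lemma 2 and (10) now give (2) and the formula in B(1).

Finally, $N_\Psi=0$ forces $q=\lambda=c_+=0$. Then $\Psi(z)=\beta z$ and $\phi_+(z)=d_+z$, so $\phi_-$ is constant. The converse is immediate. ∎

### 4.4 Proof of B(2)

By (7),
$$\log|M(a+ib)|=-\tfrac\pi2b-A_-(b)+A_+(b)+O(\log b).$$
This gives the first value of $\Theta$. It also covers the case where $\phi_+/\phi_-$ is constant, since then $A_+=A_-$.

For every Bernstein function we have $-O(1)\le A(b)\le\pi b/2$. The lower bound comes from (7) at $a=\frac32$ and Lemma 1(2). It therefore suffices to show that $\arg\phi(1+is)$ tends to $\pi/2$ if $d>0$, and to $\pi\alpha/2$ if $\phi\in\mathcal B_\alpha$.

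The first limit follows from $\phi(z)/z\to d$. The second is the classical Abelian theorem for Fourier integrals, whose proof we recall. The function $h(y)=e^{-y}(\phi(0)+\bar\mu(y))$ decreases to zero and is regularly varying at $0$ with index $-\alpha$. By (4),
$$\frac{s}{h(1/s)}\cdot\frac{\phi(1+is)}{1+is}=\int_0^\infty e^{-it}\,\frac{h(t/s)}{h(1/s)}\,dt .$$
As $s\to\infty$, the integral over $(0,T]$ tends to $\int_0^Te^{-it}t^{-\alpha}dt$, by Potter's bounds. By monotonicity, the rest has modulus at most $2h(T/s)/h(1/s)\to2T^{-\alpha}$. So the whole integral tends to
$$\int_0^\infty e^{-it}t^{-\alpha}dt=\Gamma(1-\alpha)e^{-i\pi(1-\alpha)/2}.$$
Hence $\arg\phi(1+is)\to\pi\alpha/2$. ∎

## 5. Proof of Theorem C

This section does not use Sections 3 and 4. By A(4), we may assume $\phi_-(0)=1$. We construct a function $g$ from $M$ and verify that $g(y)=\mathbb E\exp(-e^{-y}I_\Psi)$. Write $\int_{(c)}$ for $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$.

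**Step 1: the candidate.** Put
$$K(s)=\Gamma(1+s)\,\frac{\Gamma(1-s)}{W_+(1-s)}\,W_-(1+s),\qquad F(s)=\frac{K(s)}{\phi_-(s)}=\Gamma(1+s)M(1-s).$$
The function $K$ is holomorphic on $|\Re s|<1$, and $K(0)=1$. By Lemma 1(2), $K(s)=O(|\Gamma(1+s)|)$ on closed substrips, so $K$ decays exponentially there. Hence $k(y)=\int_{(c)}K(s)e^{sy}ds$ does not depend on $c\in(-1,1)$. It follows that $k(y)=O(e^{-c|y|})$ for every $c\in(0,1)$, and that $\int_{\mathbb R}e^{-sy}k(y)\,dy=K(s)$.

By (F2), $1/\phi_-$ is the Laplace transform of a probability measure $U$ on $[0,\infty)$. So $k*U$ is continuous and integrable, and its Laplace transform converges absolutely to $F(s)$ for $0\le\Re s<1$. Define
$$g(y)=\int_{-\infty}^y(k*U)(t)\,dt .$$
Then $g$ is bounded and $g(+\infty)=F(0)=1$. Its Laplace transform is $F(s)/s$ for $0<\Re s<1$. By Fourier inversion,
$$g(y)=\int_{(1/2)}\frac{F(s)}s\,e^{sy}ds,\qquad g'(y)=\int_{(0)}F(s)e^{sy}ds. \tag{11}$$
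In particular, all derivatives of $g$ are bounded and vanish at infinity.

**Step 2: the equation.** Let $\mathcal L$ be the generator of $\xi$:
$$\mathcal Lf(y)=\gamma f'(y)+\tfrac12\sigma^2f''(y)+\int\big(f(y+r)-f(y)-rf'(y)\mathbf 1_{|r|<1}\big)\Pi(dr).$$
We claim that
$$\mathcal Lg(y)+q\big(1-g(y)\big)=e^{-y}g(y). \tag{12}$$

The function $H(s)=-\phi_+(-s)K(s)$ is continuous and exponentially decaying on $-\frac12\le\Re s\le0$, and holomorphic inside. By (F1) and the recurrences for $\Gamma$ and $W_+$,
$$H(s)=\Psi(s)F(s)\quad(\Re s=0),\qquad H(s)=\frac s{s+1}F(s+1)\quad(\Re s=-\tfrac12).$$
For $s\in i\mathbb R$ we have $(\mathcal L-q)e^{sy}=\Psi(s)e^{sy}$. So (11) and Cauchy's theorem give
$$(\mathcal L-q)g'(y)=\int_{(0)}H(s)e^{sy}ds=\int_{(-1/2)}H(s)e^{sy}ds=\big(e^{-y}g(y)\big)' .$$
The first equality uses Fubini's theorem and the bound $|e^{sr}-1-sr\mathbf 1_{|r|<1}|\le2(1+|s|^2)(1\wedge r^2)$ for $s\in i\mathbb R$.

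Since $(\mathcal Lg)'=\mathcal Lg'$, the two sides of (12) have the same derivative. Both tend to $0$ as $y\to+\infty$, the left side by dominated convergence. This proves (12).

**Step 3: the martingale.** Fix $y$ and put $V_t=e^{-y}\int_0^te^{-\xi_u}du$. By Itô's formula and (12),
$$Z_t=e^{-qt-V_t}g(y+\xi_t)+\int_0^tqe^{-qu-V_u}\,du$$
is a local martingale. It is bounded, so $g(y)=\mathbb E Z_\infty$.

- If $q>0$, then $Z_\infty=\int_0^\infty qe^{-qu-V_u}du$, whose mean is $\mathbb E e^{-V_{\mathbf e_q}}$.
- If $q=0$, then $\xi_t\to\infty$ by (F1), and so $Z_\infty=e^{-V_\infty}$.

In both cases $g(y)=\mathbb E\exp(-e^{-y}I_\Psi)$. Since $g(+\infty)=1$, the variable $I_\Psi$ is a.s. finite.

Take Laplace transforms in $y$. For $0<\Re s<1$ this gives
$$\Gamma(s)M(1-s)=\frac{F(s)}s=\Gamma(s)\,\mathbb E\big[I_\Psi^{-s}\big].$$
This is Theorem C on $0<\Re z<1$. By A(1) and (F3), it extends to $\mathfrak a_\Psi<\Re z<1-\bar{\mathfrak a}_-$. ∎

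**Remark (the factorization in law).** The Wiener–Hopf factorization of $I_\Psi$, the first identity of [PS, Thm. 2.22], follows at once. Let $\Psi_+(z)=-\phi_+(-z)$. Theorem C for $\Psi$ and $\Psi_+$, extended by continuity to $\Re z=1$, gives
$$\mathbb E\big[I_\Psi^{it}\big]=\mathbb E\big[I_{\Psi_+}^{it}\big]\cdot\phi_-(0)W_-(-it).$$
By (1) and the recurrence, the last factor equals
$$\lim_{n\to\infty}\phi_-(n)^{-it}\prod_{k=0}^{n+1}\frac{\phi_-(k)}{\phi_-(k-it)} .$$
By (F2), this is a limit of characteristic functions, and it is continuous in $t$. By Lévy's theorem it equals $\mathbb E[X^{it}]$ for some random variable $X>0$. Hence $I_\Psi\overset d=I_{\Psi_+}X$ with independent factors.
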